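\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title[Gorenstein distance algebras]{On Gorenstein distance algebras, monomial ideals and oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

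\begin{document}

\begin{abstract}
Chan and Xing determined the modular lattices whose distance algebras are Iwanaga--Gorenstein or Auslander--Gorenstein, and asked when the distance algebra $\Sigma_G$ of a graph $G$ is Iwanaga--Gorenstein. We answer this question, with a formula for the self-injective dimension, for every graph that embeds isometrically in $\ell_1$. The answer can depend on the characteristic of the field. A partial cube is the tope graph of a complex of oriented matroids exactly when all its convex subgraphs have Iwanaga--Gorenstein distance algebras. For such a graph, $\Sigma_G$ is Auslander--Gorenstein exactly when $G$ comes from an affine oriented matroid, and we then read off the self-injective and dominant dimensions from the underlying matroid. We also extend both classifications from modular to semimodular lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

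The distance algebra $\Sigma_G$ of a finite connected graph $G$ records which concatenations of shortest paths are again shortest. By work of Asao and Ivanov \cite{AI24}, the Ext groups between its simple modules form the magnitude cohomology of $G$. Its global dimension is infinite as soon as $G$ has an edge, so the Gorenstein conditions are the relevant finiteness properties.

Chan and Xing studied these conditions in \cite{CXa,CXb}. For the Hasse graph of a finite modular lattice $L$, they proved that $\Sigma_L$ is Iwanaga--Gorenstein if and only if $L$ is distributive, and Auslander--Gorenstein if and only if $L$ is a product of chains \cite[Theorem~1.3]{CXa}. They treated trees, self-centered graphs and punctured hypercubes by separate arguments. In \cite{CXb} they computed the minimal projective resolutions of the injective modules for distributive lattices. They also asked for which graphs $\Sigma_G$ is Iwanaga--Gorenstein, and what its self-injective dimension is.

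Our first result answers this question for all \emph{$\ell_1$-graphs}. These include partial cubes (isometric subgraphs of hypercubes), cycles, complete graphs, Hamming graphs and Johnson graphs. The vertices of an $\ell_1$-graph can be regarded as sign vectors in $\{+,-\}^E$. Let $S(y,v)$ be the set of coordinates where $y$ and $v$ differ, and let $\Delta_y$ be the simplicial complex generated by the sets $S(y,v)$ for $v\in G$.

\begin{thm}\label{thm:A}\textnormal{(see Theorem~\ref{thm:criterion} and Corollary~\ref{cor:criterion})}
For an $\ell_1$-graph $G$, the following conditions are equivalent.
\begin{enumerate}
\item $\Sigma_G$ is Iwanaga--Gorenstein.
\item For every $y\in G$, each face of $\Delta_y$ that is not of the form $S(y,v)$ with $v\in G$ has a $\Bbbk$-acyclic link.
\end{enumerate}
In this case $\idim\Sigma_G=\max_{y\in G}\reg\Bbbk[\Delta_y]$, where $\reg$ is the Castelnuovo--Mumford regularity.
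\end{thm}

For distributive lattices, the complexes $\Delta_y$ and the regularity formula are due to Chan and Xing \cite[Theorem~B]{CXb}, and the implication $(2)\Rightarrow(1)$ generalizes their result. The converse needs a different argument. It shows that the general question has no answer independent of the field: for each $n\geq2$, there is a partial cube whose distance algebra is Iwanaga--Gorenstein precisely when $\operatorname{char}\Bbbk$ does not divide $n$ (Example~\ref{eg:lens}).

Next we turn to complexes of oriented matroids, or COMs \cite{BCK18}. Their tope graphs include median graphs, and hence trees and distributive lattices, as well as the graphs of regions of real hyperplane arrangements.

\begin{thm}\label{thm:B}\textnormal{(see Theorems~\ref{thm:COM}, \ref{thm:AOM} and \ref{thm:converse})}
Let $G$ be a partial cube.
\begin{enumerate}
\item $G$ is the tope graph of a COM if and only if $\Sigma_H$ is Iwanaga--Gorenstein for every convex subgraph $H$ of $G$.
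\item If $G$ is the tope graph of a COM, then $\Sigma_G$ is Auslander--Gorenstein if and only if $G$ is the tope graph of an affine oriented matroid.
\item Let $G$ be the tope graph of a simple affine oriented matroid $(\cM,g)$. If $g$ is a coloop, then $\Sigma_G$ is self-injective. Otherwise
\[
\idim\Sigma_G=r-1,\qquad \domdim\Sigma_G=\gamma-2,
\]
where $r$ is the rank of the connected component of $g$ in the underlying matroid, and $\gamma$ is the least size of a circuit containing $g$.
\end{enumerate}
\end{thm}

Thus every finite affine hyperplane arrangement gives an Auslander--Gorenstein algebra. Products of chains arise from grids, and punctured hypercubes from $d+1$ generic hyperplanes in $\mathbb R^d$. Table~\ref{tab} lists further cases, which are explained in Example~\ref{eg:table}.

\begin{table}[htbp]
\centering
\caption{Some Auslander--Gorenstein distance algebras.}\label{tab}
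\small
\begin{tabular}{c|c|c|c}
$G$ & condition & $\idim\Sigma_G$ & $\domdim\Sigma_G$\\ \hline
regions of $n$ generic hyperplanes in $\mathbb R^d$ & $n>d\geq1$ & $d$ & $d$\\
lattice of intervals of an $n$-element chain & $n\geq3$ & $2$ & $2$\\
orderings of $1,\dots,n$ with $1$ before $2$ & $n\geq3$ & $n-2$ & $1$
\end{tabular}
\end{table}

Our last result removes modularity from the two classifications of Chan and Xing. Semimodular lattices need not be $\ell_1$-graphs, so a further obstruction is required. We obtain it from a determinant.

\begin{thm}\label{thm:C}\textnormal{(see Theorem~\ref{thm:semimodular})}
Let $L$ be a finite upper semimodular lattice.
\begin{enumerate}
\item $\Sigma_L$ is Iwanaga--Gorenstein if and only if $L$ is join-distributive. In this case, $\idim\Sigma_L$ is at most the largest number of upper covers of an element.
\item $\Sigma_L$ is Auslander--Gorenstein if and only if the Hasse graph of $L$ is the tope graph of an affine oriented matroid.
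\end{enumerate}
\end{thm}

For modular lattices, positive dominant dimension implies the Auslander--Gorenstein property \cite[Theorem~1.3]{CXa}. This fails for semimodular lattices (Example~\ref{eg:13}). For arbitrary graphs, the question of Chan and Xing remains open.

Our resolutions over COMs are cellular in the sense of Bayer and Sturmfels \cite{BS98}. Oriented matroids were used to resolve monomial ideals in \cite{NPS02}, and COMs were used to resolve modules over face semigroup algebras in \cite{MSS21}. The magnitude homology of tope graphs, which concerns the simple $\Sigma_G$-modules, is studied in \cite{KL26,Koi26}. We also rely on the description of tope graphs by Knauer and Marc \cite{KM20}.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and quoted results. Section~\ref{sec:pdim} proves Theorem~\ref{thm:A}. Sections~\ref{sec:COM} and~\ref{sec:AG} prove Theorem~\ref{thm:B}, and Section~\ref{sec:lattice} proves Theorem~\ref{thm:C}.

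\medskip\noindent
\textbf{Conventions and notation.}
We work over an arbitrary field $\Bbbk$, with finite-dimensional right modules. Graphs are finite and connected, and we identify a graph with its vertex set. A non-empty subgraph is \emph{convex} if it contains every shortest path between two of its vertices. This is stronger than the use of the word in \cite{CXa}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance algebras}

Write $I(u,w)$ for the set of vertices on shortest paths from $u$ to $w$. The algebra $\Sigma_G$ has basis $\{b_{uv}\}_{u,v\in G}$. We have $b_{uv}b_{vw}=b_{uw}$ if $v\in I(u,w)$, and all other products of basis elements vanish. Put $e_v=b_{vv}$ and $P_v=e_v\Sigma_G$. The injective module $I_y=\operatorname{Hom}_\Bbbk(\Sigma_Ge_y,\Bbbk)$ has a basis $\{\xi_u\}_{u\in G}$, where
\[
\xi_vb_{vu}=\xi_u\ \text{ if }u\in I(v,y),\qquad \xi_vb_{vu}=0\ \text{ otherwise}.
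\]

The anti-involution $\omega(b_{uv})=b_{vu}$ induces a duality exchanging $P_v$ and $I_v$ \cite[Subsection~2.3]{CXa}. It turns the minimal projective resolution of $I_y$ into the minimal injective coresolution of $P_y$. Hence $\idim\Sigma_G=\max_y\pdim I_y$ on both sides, and $\Sigma_G$ is \emph{Iwanaga--Gorenstein} when this number is finite.

Let $0\to\Sigma_G\to I^0\to I^1\to\cdots$ be the minimal injective coresolution. An Iwanaga--Gorenstein algebra $\Sigma_G$ is \emph{Auslander--Gorenstein} if $\pdim I^i\leq i$ for all $i$. The \emph{dominant dimension} is the least $i$ for which $I^i$ is not projective, or $\infty$ if there is none. Finally, $\Sigma_G$ is self-injective if and only if each vertex $v$ has an antipode, that is, a vertex $v'$ with $I(v,v')=G$ \cite[Theorem~1.2]{CXa}.

\subsection{$\ell_1$-graphs and their monomial ideals}

For sign vectors $X,Y\in\{+,-,0\}^E$, put $z(X)=\{e\mid X_e=0\}$ and $S(X,Y)=\{e\mid X_e=-Y_e\neq0\}$. The composition $X\circ Y$ agrees with $Y$ on $z(X)$ and with $X$ elsewhere. We write $X\leq Y$ if $X\circ Y=Y$.

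\begin{dfn}
A graph $G$ is an \emph{$\ell_1$-graph} if its vertices can be identified with elements of $\{+,-\}^E$, for a finite set $E$, so that $d(u,v)=\sum_{e\in S(u,v)}w_e$ for some real weights $w_e>0$. It is a \emph{partial cube} if all weights can be taken to be $1$.
\end{dfn}

See \cite{DL97} for background. We always fix such an identification and discard the coordinates that are constant on $G$. Then $v\in I(u,w)$ if and only if $S(u,v)\cap S(v,w)=\emptyset$. So $\Sigma_G$ is $\mathbb Z^E$-graded by $\deg b_{uv}=\mathbf 1_{S(u,v)}$. We write $G(X)=\{v\in G\mid v\geq X\}$, and $G|_W=\{v|_W\mid v\in G\}$ for $W\subseteq E$. The convex subgraphs of a partial cube are the non-empty sets $G(X)$.

Fix $y\in G$. For $w\in\{+,-\}^E$, define the \emph{label} $\lambda_y(w)=E\setminus S(y,w)$. In $R=\Bbbk[x_e\mid e\in E]$, put $x^U=\prod_{e\in U}x_e$ and
\[
J_y=\bigl(x^{\lambda_y(v)}\mid v\in G\bigr),\qquad p(y)=\pdim_RJ_y.
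\]
The ideal $J_y$ is the Alexander dual of the Stanley--Reisner ideal of $\Delta_y$, so $p(y)=\reg\Bbbk[\Delta_y]$ by Terai's theorem \cite[Theorem~5.59]{MS05}.

All Betti degrees of $J_y$ are squarefree. Let $\beta_i(y,w)$ be its $i$-th Betti number in degree $\lambda_y(w)$. Hochster's formula \cite[Theorem~1.34]{MS05} reads
\begin{equation}\label{eq:hochster}
\beta_i(y,w)=\dim_\Bbbk\widetilde H_{i-1}\bigl(\lk_{\Delta_y}S(y,w);\Bbbk\bigr).
\end{equation}
The right side is zero if $S(y,w)\notin\Delta_y$. We note two consequences of the definitions.
\begin{itemize}
\item For $v\in G$, we have $\beta_0(y,v)\neq0$ if and only if $S(y,v)$ is a maximal face of $\Delta_y$.
\item We have $p(y)=0$ if and only if $-y\in G$. Indeed, $J_y$ is principal exactly when $\Delta_y$ has a single maximal face. That face must be $E$, since no coordinate is constant.
\end{itemize}

\subsection{Complexes of oriented matroids}

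A \emph{COM} is a non-empty set $\cL\subseteq\{+,-,0\}^E$ of \emph{covectors} such that, for all $X,Y\in\cL$:
\begin{itemize}
\item $X\circ(-Y)\in\cL$;
\item for each $e\in S(X,Y)$, some $Z\in\cL$ has $Z_e=0$ and agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}
The first axiom implies $X\circ Y\in\cL$. A COM containing $0$ is an \emph{oriented matroid}. Removing constant and parallel coordinates makes a COM \emph{simple} without changing the poset $\cL$. The covectors without zeros of a simple COM are its \emph{topes}. They induce a partial cube, the \emph{tope graph}.

For a partial cube $G$, call a sign vector $X$ \emph{antipodal for $G$} if $G(X)\neq\emptyset$ and $X\circ(-v)\in G$ for all $v\in G(X)$. We use the following results.

\begin{enumerate}[(C1)]
\item \cite[Lemma~1]{BCK18} Restrictions $\cL|_W$ and non-empty fibres $\{Y\in\cL\mid Y\geq X\}$ of a COM are COMs. So if $G$ is the tope graph of a COM, then so are the graphs $G|_W$ and the convex subgraphs of $G$.
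\item \cite[Section~11]{BCK18} For a COM $\cL$, the poset $(\cL,\geq)$ is the face poset of a contractible regular cell complex. The faces of the cell $X$ are the cells $Y\geq X$.
\item \cite[Theorem~1.1 and Section~7]{KM20} A partial cube $G$ is the tope graph of a COM if and only if $X\circ y\in G$ for all $y\in G$ and all $X$ antipodal for $G$. (In graph language, antipodal convex subgraphs are gated.) If also $G=-G$, then $G$ is the tope graph of an oriented matroid.
\end{enumerate}

A simple \emph{affine oriented matroid} $(\cM,g)$ is a simple oriented matroid $\cM$ on $E\sqcup\{g\}$. Its tope graph consists of the topes $v$ of $\cM$ with $v_g=+$, and we suppress the coordinate $g$ when convenient. This is the tope graph of the fibre $\{X\mid X_g=+\}$. An affine hyperplane arrangement gives an example, with $g$ the hyperplane at infinity.

Let $M$ be the underlying matroid of $\cM$. Its flats are the zero sets of covectors, and the cell $X$ in (C2) has dimension $\rk z(X)$ \cite[Chapter~4]{BLSWZ}. A tope $v$ with $v_g=+$ is \emph{bounded} if $0$ is the only covector $X\leq v$ with $X_g=0$.

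\begin{enumerate}[(C4)]
\item A bounded tope exists if and only if $M$ is connected. Indeed, the number of bounded topes is the beta invariant of $M$ \cite[Section~4.6]{BLSWZ}. For a loopless matroid, this invariant is positive exactly when the matroid is connected \cite{Cra67}.
\end{enumerate}

\section{Projective dimensions of injective modules}\label{sec:pdim}

In this section $G$ is an $\ell_1$-graph and $\Sigma=\Sigma_G$. We fix $y\in G$ and write $\lambda=\lambda_y$.

\subsection{Resolutions of $I_y$ versus resolutions of $J_y$}

The following notion is a variant of the frames of \cite{PV11}.

\begin{dfn}
A \emph{labelled complex} is a bounded complex of finite-dimensional vector spaces $\cdots\to C_1\to C_0\xrightarrow{\varepsilon}\Bbbk$, with a basis of each $C_i$ and a vertex $v_c\in G$ for each basis element $c$. Writing $\partial c=\sum\alpha_{cc'}c'$, we require that $\lambda(v_{c'})\subseteq\lambda(v_c)$ whenever $\alpha_{cc'}\neq0$.
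\end{dfn}

For $U\subseteq E$, let $C_{\leq U}$ be the subcomplex spanned by the last term $\Bbbk$ and the elements $c$ with $\lambda(v_c)\subseteq U$. A labelled complex gives two augmented complexes.
\begin{itemize}
\item The complex $R(C)\to J_y$ has a free generator $c$ of degree $\lambda(v_c)$ for each basis element. Its differential is $c\mapsto\sum\alpha_{cc'}x^{\lambda(v_c)\setminus\lambda(v_{c'})}c'$, and its augmentation is $c\mapsto\varepsilon(c)x^{\lambda(v_c)}$.
\item The complex $\Sigma(C)\to I_y$ has a summand $P_{v_c}$ for each basis element. Its differential is $e_{v_c}\mapsto(\alpha_{cc'}b_{v_{c'}v_c})_{c'}$, and its augmentation is $e_{v_c}\mapsto\varepsilon(c)\xi_{v_c}$.
\end{itemize}
The second is a complex because
\begin{equation}\label{eq:chains}
b_{uv}b_{vw}=b_{uw}\quad\text{and}\quad\xi_ub_{uv}=\xi_v
\qquad\text{whenever }\lambda(u)\subseteq\lambda(v)\subseteq\lambda(w).
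\end{equation}
Each of the two is minimal exactly when $\alpha_{cc'}=0$ for all pairs with $v_c=v_{c'}$.

\begin{lem}\label{lem:transfer}
The following are equivalent for a labelled complex $C$.
\begin{enumerate}
\item $R(C)$ is a resolution of $J_y$.
\item $C_{\leq U}$ is exact whenever $U\supseteq\lambda(u)$ for some $u\in G$.
\item $\Sigma(C)$ is a resolution of $I_y$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Leftrightarrow(2)$: Consider a degree in $\mathbb N^E$ with support $U$. The component of $R(C)\to J_y$ in this degree is $C_{\leq U}$ if $U$ contains some $\lambda(u)$, and is zero otherwise.

$(2)\Leftrightarrow(3)$: Fix $u\in G$ and multiply $\Sigma(C)\to I_y$ by $e_u$. The result has a basis consisting of $\xi_u$ and one element $b_{v_cu}$ for each $c$.

Suppose that $\alpha_{cc'}\neq0$. Then $S(v_{c'},v_c)=\lambda(v_c)\setminus\lambda(v_{c'})$, and $v_c$ agrees with $y$ on this set. So $b_{v_{c'}v_c}b_{v_cu}\neq0$ if and only if $u$ also agrees with $y$ there, that is,
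\[
\lambda(v_c)\cup\lambda(u)=\lambda(v_{c'})\cup\lambda(u).
\]
Similarly, $\xi_{v_c}b_{v_cu}\neq0$ if and only if $\lambda(v_c)\subseteq\lambda(u)$. Hence the complex at $u$ is a direct sum $\bigoplus_{U\supseteq\lambda(u)}D_U$. Here $D_U$ is spanned by the elements $c$ with $\lambda(v_c)\cup\lambda(u)=U$, together with $\xi_u$ when $U=\lambda(u)$.

For $U\supseteq\lambda(u)$, the complex $C_{\leq U}$ has a filtration whose subquotients are the $D_{U'}$ with $\lambda(u)\subseteq U'\subseteq U$. The top quotient is $D_U$. By induction on $|U|$, all the $D_U$ are exact if and only if all the $C_{\leq U}$ with $U\supseteq\lambda(u)$ are exact.
\end{proof}

\subsection{A consequence of the duality}

The next lemma gives the necessity of our criterion. Splitting a resolution over a trivial extension by generating degree is standard; see \cite{MY20}. Pairing a complex with its image under a simple-preserving duality is in the spirit of \cite{MO04}.

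\begin{lem}\label{lem:duality}
Fix $e\in E$ and grade $\Sigma$ by the $e$-th component of the degree. Let $T$ be a graded module concentrated in degrees $0$ and $1$. If $\pdim T<\infty$, then every term of the minimal graded projective resolution of $T$ is generated in degrees $0$ and $1$.
\end{lem}

\begin{proof}
Write $\Sigma=A\oplus N$, with $A$ in degree $0$ and $N$ in degree $1$. Then $N^2=0$, and $\omega$ preserves $A$ and $N$. All tensor products below are over $A$. For a right $A$-module $X$, let $X^t$ be the left module with $a\cdot x=x\omega(a)$. The map $x\otimes n\mapsto\omega(n)\otimes x$ is a natural isomorphism $(X\otimes N)^t\cong N\otimes X^t$.

Let $P$ be the minimal graded resolution of $T$. Denote the degree $m$ parts of $P$ and $P/PN$ by $P^{(m)}$ and $Y^{(m)}$. Each $Y^{(m)}$ is a bounded complex of projective $A$-modules with radical differentials, and it vanishes for $m<0$. Since the terms of $P$ are projective and $N^2=0$, we have $PN\cong(P/PN)\otimes N$. This gives exact sequences of complexes
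\begin{equation}\label{eq:layers}
0\longrightarrow Y^{(m-1)}\otimes N\longrightarrow P^{(m)}\longrightarrow Y^{(m)}\longrightarrow0.
\end{equation}

Let $m$ be maximal with $Y:=Y^{(m)}\neq0$, and suppose that $m\geq2$. As $T$ vanishes in degrees $m$ and $m+1$, both $P^{(m)}$ and $P^{(m+1)}\cong Y\otimes N$ are exact. Apply $(-)^t$ to \eqref{eq:layers} and tensor with $Y$. We obtain an exact sequence
\[
0\longrightarrow Y\otimes N\otimes(Y^{(m-1)})^t\longrightarrow Y\otimes(P^{(m)})^t\longrightarrow Y\otimes Y^t\longrightarrow0.
\]
Each of the first two complexes is a tensor product of an exact complex with a bounded complex of projectives. So they are exact, and therefore $Y\otimes Y^t$ is exact.

Let $j$ be the lowest homological degree with $Y_j\neq0$. The differentials are radical, so $H:=H_j(Y)\neq0$. Thus $H$ has a simple quotient $S_v$, for some vertex $v$. Now $H_{2j}(Y\otimes Y^t)=H\otimes H^t$ surjects onto $S_v\otimes S_v^t$. This space is non-zero because $\omega(e_v)=e_v$, a contradiction.
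\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
We have $\pdim I_y<\infty$ if and only if $\beta_i(y,w)=0$ for all $i$ and all $w\notin G$. In this case, the $i$-th term of the minimal projective resolution of $I_y$ is
\[
\bigoplus_{v\in G}P_v^{\oplus\beta_i(y,v)},
\]
and $\pdim I_y=p(y)$.
\end{thm}

\begin{proof}
Suppose that the Betti numbers vanish outside $G$. Then the minimal free resolution of $J_y$ is $R(C)$ for a labelled complex $C$. By Lemma~\ref{lem:transfer}, $\Sigma(C)$ is a minimal projective resolution of $I_y$, and it has the stated terms.

Conversely, suppose that $\pdim I_y<\infty$. Setting $\deg\xi_u=\mathbf 1_{\lambda(u)}$ makes $I_y$ a $\mathbb Z^E$-graded module. Take its minimal $\mathbb Z^E$-graded projective resolution. Each indecomposable summand has a generator $c$ at some vertex $v_c$. Lemma~\ref{lem:duality}, applied to every $e\in E$, shows that $\deg c\in\{0,1\}^E$.

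We have $\lambda(u)=\lambda(v)\mathbin\triangle S(u,v)$ for all $u,v$. By induction along the resolution, every non-zero homogeneous element at a vertex $u$ therefore has degree congruent to $\mathbf 1_{\lambda(u)}$ modulo $2$. It follows that $\deg c=\mathbf 1_{\lambda(v_c)}$.

The component of the differential from $c$ to $c'$ is a scalar multiple $\alpha_{cc'}b_{v_{c'}v_c}$. By homogeneity, $\alpha_{cc'}\neq0$ forces $\lambda(v_{c'})\subseteq\lambda(v_c)$. By \eqref{eq:chains}, these scalars and those of the augmentation form a labelled complex $C$, and our resolution is $\Sigma(C)$. Lemma~\ref{lem:transfer} shows that $R(C)$ resolves $J_y$. So every Betti degree of $J_y$ is the label of a vertex of $G$.
\end{proof}

Together with \eqref{eq:hochster} and the duality, this yields the following, which contains Theorem~\ref{thm:A}.

\begin{cor}\label{cor:criterion}
The algebra $\Sigma_G$ is Iwanaga--Gorenstein if and only if $\beta_i(y,w)=0$ for all $i$, all $y\in G$ and all $w\notin G$. In this case $\idim\Sigma_G=\max_yp(y)$, and $I_v$ has multiplicity $\beta_i(y,v)$ in the $i$-th term of the minimal injective coresolution of $P_y$. Hence an Iwanaga--Gorenstein algebra $\Sigma_G$ is Auslander--Gorenstein if and only if
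\begin{equation}\label{eq:AG}
\beta_i(y,v)\neq0\ \Longrightarrow\ p(v)\leq i\qquad\text{for all }y,v\in G\text{ and all }i.
\end{equation}
\end{cor}

\begin{eg}\label{eg:lens}
Fix $n\geq2$. Let $K$ be a triangulation of the lens space $L(n,1)$, with vertex set $E$, in which any two vertices span an edge. Such triangulations exist for every closed connected $3$-manifold \cite{Wal70}. Let $G\subseteq2^E$ be the Hasse graph of the non-empty faces of $K$.

Two intersecting faces $\sigma,\tau$ are joined through $\sigma\cap\tau$ by a path of length $|\sigma\mathbin\triangle\tau|$. Two disjoint faces are joined by a path of this length through $\{e\}$, $\{e,f\}$, $\{f\}$, where $e\in\sigma$ and $f\in\tau$. So $G$ is a partial cube.

For $y\in G$, the complex $\Delta_y$ is the join of the simplex on $y$ with the induced subcomplex $K[E\setminus y]$. The link of a face not containing $y$ is a cone. The other faces are the sets $y\mathbin\triangle\sigma$ with $\sigma\in K[E\setminus y]$, and only $\sigma=\emptyset$ fails to be a vertex of $G$. The link of this last face is $K[E\setminus y]$.

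Now $K[E\setminus y]$ is a deformation retract of the complement of the closed simplex $y$. It is thus homotopy equivalent to $L(n,1)$ minus a point, whose only non-zero reduced integral homology group is $H_1=\mathbb Z/n$. So $\Sigma_G$ is Iwanaga--Gorenstein if and only if $\operatorname{char}\Bbbk$ does not divide $n$.
\end{eg}

\section{The case of complexes of oriented matroids}\label{sec:COM}

\begin{prop}\label{prop:cellular}
Let $G$ be the tope graph of a simple COM $\cL$, and let $y\in G$. Then $I_y$ has a projective resolution with $i$-th term
\[
\bigoplus_{X\in\cL,\ \dim X=i}P_{X\circ y}.
\]
Moreover, $\beta_i(y,v)=\dim H_i(C^{y,v})$, where $C^{y,v}$ is the subquotient of the cellular chain complex spanned by the cells $X$ with $X\circ y=v$.
\end{prop}

\begin{proof}
Let $C$ be the augmented cellular chain complex given by (C2), and put $v_X=X\circ y\in G$. The label $\lambda_y(v_X)=\{e\mid X_e\neq-y_e\}$ can only shrink on passing to a face. So $C$ is a labelled complex.

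The cells of $C_{\leq U}$ are the covectors that agree with $-y$ on $E\setminus U$. They form a fibre of $\cL$, which is non-empty if $U$ contains the label of a tope. By (C1) and (C2), $C_{\leq U}$ is then exact. Lemma~\ref{lem:transfer} gives the resolution of $I_y$, and also shows that $R(C)$ resolves $J_y$. Finally, $C^{y,v}$ is the part of $R(C)\otimes_R\Bbbk$ of degree $\lambda_y(v)$.
\end{proof}

\begin{thm}\label{thm:COM}
The following are equivalent for a partial cube $G$.
\begin{enumerate}
\item $G$ is the tope graph of a COM.
\item $\Sigma_H$ is Iwanaga--Gorenstein for every convex subgraph $H$ of $G$.
\end{enumerate}
In this case, $\idim\Sigma_G$ is at most the dimension of the cell complex of the COM.
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ and the bound follow from (C1) and Proposition~\ref{prop:cellular}.

$(2)\Rightarrow(1)$: We verify (C3). Let $X$ be antipodal for $G$, and let $y\in G$. Put $K=G(X)$ and $B=S(X,y)$. Let $X'$ be obtained from $X$ by replacing its entries on $B$ by zero. The convex subgraph $H=G(X')$ contains $y$, and $K$ consists of the vertices of $H$ that differ from $y$ on all of $B$.

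Grade $\Sigma_H$ and its injective module $I_y$ by
\[
\deg b_{uv}=|S(u,v)\cap B|,\qquad\deg\xi_u=|B\setminus S(y,u)|.
\]
The degree zero part of $\Sigma_H$ has $\Sigma_K$ as a direct factor. The degree zero part of $I_y$ is the $\Sigma_K$-module $T$ spanned by the $\xi_u$ with $u\in K$. All degrees are non-negative, so the degree zero part of the minimal graded resolution of $I_y$ is a projective resolution of $T$. It is finite by (2).

Every vertex of $K$ has an antipode in $K$, so $\Sigma_K$ is self-injective. Hence $T$ is projective. Since $\dim T=|K|$, it is isomorphic to $e_w\Sigma_K$ for some $w\in K$, and so it is generated by $\xi_w$. For $w'=X\circ(-w)\in K$, we obtain $\xi_wb_{ww'}\neq0$. Thus $z(X)=S(w,w')\subseteq S(w,y)$. This means that $X\circ y=w'\in G$.
\end{proof}

\section{Auslander--Gorenstein distance algebras}\label{sec:AG}

\subsection{The case of affine oriented matroids}

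Let $G$ be the tope graph of a simple affine oriented matroid $(\cM,g)$, with underlying matroid $M$. For $y\in G$, let $X_y$ be the composition of all covectors $X\leq y$ of $\cM$ with $X_g=0$. This is the largest such covector. Put
\[
F_y=z(X_y),\qquad c(y)=\rk F_y-1,\qquad y^\dagger=(-X_y)\circ y\in G.
\]
For an essential arrangement, $c(y)$ is the codimension of the recession cone of the region $y$.

\begin{lem}\label{lem:flats}
\begin{enumerate}
\item The tope $y|_{F_y}$ is bounded in $(\cM|_{F_y},g)$.
\item We have $X_{y^\dagger}=-X_y$. Hence $c(y^\dagger)=c(y)$ and $y^{\dagger\dagger}=y$.
\item The sets $F_y$, for $y\in G$, are exactly the flats $F\ni g$ for which $M|_F$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y$ be a covector with $Y_g=0$ and $Y|_{F_y}\leq y|_{F_y}$. Then $X_y\circ Y\leq y$, and this covector vanishes at $g$. The maximality of $X_y$ gives $Y|_{F_y}=0$.

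(2) We have $-X_y\leq X_{y^\dagger}$. Since $y^\dagger$ agrees with $y$ on $F_y$, part (1) shows that $X_{y^\dagger}$ vanishes on $F_y$. So the two covectors are equal.

(3) Each $M|_{F_y}$ is connected by (1) and (C4). Conversely, let $F\ni g$ be a connected flat, and write $F=z(X)$ for a covector $X$. By (C4), some $v\in G$ restricts to a bounded tope on $F$. For $y=X\circ v$, we have $X\leq X_y$, and $X_y$ vanishes on $F$ by boundedness. Hence $F_y=F$.
\end{proof}

\begin{prop}\label{prop:AOM}
Let $y,v\in G$.
\begin{enumerate}
\item If $\beta_i(y,v)\neq0$, then $i\geq c(v)$.
\item We have $p(y)=c(y)$ and $\beta_{c(y)}(y,y^\dagger)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\widehat C$ be the complex $C^{y,v}$ of Proposition~\ref{prop:cellular} for the whole oriented matroid $\cM$. Since $-y$ is a tope of $\cM$, the corresponding monomial ideal is the unit ideal. Its only Betti degree is the label of $-y$. As $v_g=y_g=+$, we have $v\neq-y$, and so $\widehat C$ is exact.

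Every cell $X$ of $\widehat C$ has $X_g\in\{+,0\}$. The cells with $X_g=+$ span a subcomplex, which is the complex $C^{y,v}$ for $G$. Let $C^\infty$ be the quotient. The long exact sequence gives
\begin{equation}\label{eq:infinity}
\beta_i(y,v)=\dim H_{i+1}(C^\infty).
\end{equation}
A cell $X$ of $C^\infty$ satisfies $X\leq v$ and $X_g=0$. Hence $X\leq X_v$, and $\dim X=\rk z(X)\geq c(v)+1$. This proves (1).

(2) Put $Z=F_y\setminus\{g\}$. For each $u\in G$, the vertex $(-X_y)\circ u\in G$ has label $\lambda_y(u)\cap Z$. So $J_y$ is generated by the monomials $x^{\lambda_y(u)\cap Z}$. In other words, it is extended from the ideal of the vertex $y|_Z$ of $G|_Z$, and has the same Betti numbers.

The graph $G|_Z$ is the tope graph of $(\cM|_{F_y},g)$. The zero set of a cell of its complex is a flat of $M|_{F_y}$ avoiding $g$, so the cell has dimension at most $c(y)$. Proposition~\ref{prop:cellular} gives $p(y)\leq c(y)$.

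Now apply \eqref{eq:infinity} in $\cM|_{F_y}$, with both vertices equal to $y|_Z$. By Lemma~\ref{lem:flats}(1), the only cell of $C^\infty$ is $0$, of dimension $c(y)+1$. So the $c(y)$-th Betti number in degree $Z=\lambda_y(y^\dagger)$ is $1$.
\end{proof}

\begin{thm}\label{thm:AOM}
The algebra $\Sigma_G$ is Auslander--Gorenstein. It is self-injective if $g$ is a coloop of $M$. Otherwise, $\idim\Sigma_G=r-1$ and $\domdim\Sigma_G=\gamma-2$, with $r$ and $\gamma$ as in Theorem~\ref{thm:B}.
\end{thm}

\begin{proof}
The algebra is Iwanaga--Gorenstein by Theorem~\ref{thm:COM}, and Proposition~\ref{prop:AOM} gives \eqref{eq:AG}. Moreover $\pdim I_v=c(v)$. The module $I_v$ does not occur in $I^i$ for $i<c(v)$. It does occur in $I^{c(v)}$, because $\beta_{c(v)}(v^\dagger,v)=1$ by Lemma~\ref{lem:flats}(2). Therefore
\[
\idim\Sigma_G=\max_vc(v),\qquad\domdim\Sigma_G=\inf\{c(v)\mid c(v)>0\}.
\]

We evaluate these using Lemma~\ref{lem:flats}(3). The largest connected flat containing $g$ is the component of $g$, which is $\{g\}$ exactly when $g$ is a coloop. Any connected flat strictly containing $\{g\}$ contains a circuit through $g$, so it has rank at least $\gamma-1$. The closure of a smallest circuit through $g$ is a connected flat of rank $\gamma-1\geq2$.
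\end{proof}

\begin{eg}\label{eg:table}
(1) For $n>d$ generic hyperplanes in $\mathbb R^d$, the matroid $M$ is uniform of rank $d+1$ on $n+1$ elements. So $\idim\Sigma_G=\domdim\Sigma_G=d$, and $\Sigma_G$ is minimal Auslander--Gorenstein. The case $n=d+1$ is the punctured hypercube of \cite{CXa}.

(2) Consider the generic lines $t=2is-i^2$ in the $(s,t)$-plane, for $1\leq i\leq n$, where $n\geq3$. A point lies below the $i$-th line exactly when $(i-s)^2<s^2-t$. So the regions correspond to the intervals of $\{1,\dots,n\}$, including the empty one. By (1), the non-modular lattice of intervals has self-injective and dominant dimension $2$.

(3) The orderings of $1,\dots,n$ with $1$ before $2$ are the regions of the braid arrangement on one side of a hyperplane. Here $M$ is the cycle matroid of $K_n$, so $r=n-1$ and $\gamma=3$ for $n\geq3$.
\end{eg}

\subsection{The converse}

\begin{lem}\label{lem:deletion}
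Let $G$ be the tope graph of a COM, and let $W\subseteq E$. Then $p(y|_W)\leq p(y)$ for all $y\in G$, where the left side is computed in $G|_W$. If $G$ satisfies \eqref{eq:AG}, then so does $G|_W$.
\end{lem}

\begin{proof}
By Theorems~\ref{thm:criterion} and~\ref{thm:COM}, the minimal free resolution of $J_y$ is $R(C)$ for a labelled complex $C$. Replacing each $v_c$ by $v_c|_W$ gives a labelled complex $C'$ for $G|_W$ and $y|_W$. For $U\subseteq W$, we have $C'_{\leq U}=C_{\leq U\cup(E\setminus W)}$. So $C'$ defines a resolution by Lemma~\ref{lem:transfer}, and $p(y|_W)\leq p(y)$.

If $\beta_i(y|_W,w)\neq0$, then $w=v_c|_W$ for some basis element $c$ of $C_i$. As $R(C)$ is minimal, $\beta_i(y,v_c)\neq0$. Under \eqref{eq:AG}, this gives $p(w)\leq p(v_c)\leq i$.
\end{proof}

\begin{lem}\label{lem:opposite}
Let $G$ be the tope graph of a COM satisfying \eqref{eq:AG}. Let $X$ be a sign vector and put $Z=z(X)$. If $G(X)|_Z$ and $G(-X)|_Z$ are equal and non-empty, then they are equal to $G|_Z$.
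\end{lem}

\begin{proof}
Put $B=G(X)|_Z$, and suppose that there is some $t\in G|_Z\setminus B$. Choose a minimal $Z'\subseteq Z$ with $t|_{Z'}\notin B|_{Z'}$. It is non-empty because $B$ is. By (C1) and Lemma~\ref{lem:deletion}, we may delete the coordinates in $Z\setminus Z'$ and assume that $Z'=Z$.

Put $m=|Z|$. For $s\in\{+,-\}^Z$, write $(\pm X,s)$ for the vector equal to $s$ on $Z$ and to $\pm X$ elsewhere. Let $t^A$ be obtained from $t$ by reversing the signs on $A\subseteq Z$.

We claim that $t^A\in B$ for every non-empty $A$. For $|A|=1$, this follows from the minimality of $Z$. Suppose that $A$ is a minimal non-empty set for which it fails. Let $Y$ be obtained from $(X,t)$ by replacing the entries on $A$ by zero. Then
\[
G(Y)=\{(X,t^{A'})\mid\emptyset\neq A'\subsetneq A\},
\]
so $Y$ is antipodal for $G$. Take $u\in G$ with $u|_Z=t$. By (C3), $(X,t)=Y\circ u\in G$, which contradicts $t\notin B$. This proves the claim.

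In particular, $y=(X,-t)$ and $y'=(-X,-t)$ lie in $G$, and $S(y',y)=E\setminus Z$. A subset $A\subseteq Z$ lies in the link of this face in $\Delta_{y'}$ exactly when some element of $B$ agrees with $t$ on $A$. So the link consists of the proper subsets of $Z$, and $\beta_{m-1}(y',y)=1$ by \eqref{eq:hochster}. Condition \eqref{eq:AG} now gives $p(y)\leq m-1$.

On the other hand, $-y=(-X,t)\notin G$, whereas $t\in G|_Z$. Choose $W\supseteq Z$ minimal with $(-y)|_W\notin G|_W$. Then $|W|\geq m+1$. For each $e\in W$, some vertex of $G$ agrees with $-y$ on $W\setminus\{e\}$. For $e\notin Z$ this follows from the minimality of $W$, and for $e\in Z$ we can take $(-X,t^{\{e\}})$. Hence the ideal of $y|_W$ in $G|_W$ is $(x_e\mid e\in W)$, which has projective dimension $|W|-1$. Lemma~\ref{lem:deletion} gives $p(y)\geq m$, a contradiction.
\end{proof}

\begin{thm}\label{thm:converse}
Let $G$ be the tope graph of a COM. If $\Sigma_G$ is Auslander--Gorenstein, then $G$ is the tope graph of an affine oriented matroid.
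\end{thm}

\begin{proof}
Add a coordinate $g$ and put
\[
\widehat G=\{(v,+)\mid v\in G\}\cup\{(-v,-)\mid v\in G\}.
\]
Then $\widehat G=-\widehat G$, and it suffices to show that $\widehat G$ satisfies (C3).

We first check that $\widehat G$ is a partial cube; compare the description of affine partial cubes in \cite[Section~2]{KM20}. Two vertices with the same sign at $g$ cause no difficulty. For $u,v\in G$, choose $w\in G$ such that $S(v,w)$ is a maximal face of $\Delta_v$ containing $S(v,u)$. Then $\beta_0(v,w)\neq0$, so $p(w)=0$ by \eqref{eq:AG}. Hence $-w\in G$. There is therefore a path from $(u,+)$ through $(w,+)$ and $(w,-)$ to $(-v,-)$ of length
\[
d(u,w)+1+d(-w,v)=d(u,w)+1+|E|-d(v,w)=|E|+1-d(u,v).
\]
This is the Hamming distance between its endpoints.

Now let $\widehat X=(X,\widehat X_g)$ be antipodal for $\widehat G$. By symmetry, we may assume that $\widehat X_g\in\{+,0\}$.

Suppose that $\widehat X_g=+$. Then $X$ is antipodal for $G$. For $v\in G$, we have $X\circ v\in G$ by (C3), and then $X\circ(-v)=X\circ(-(X\circ v))\in G$. So the composition of $\widehat X$ with any vertex of $\widehat G$ lies in $\widehat G$.

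Suppose that $\widehat X_g=0$, and put $Z=z(X)\subseteq E$. The set $\widehat G(\widehat X)$ consists of the vertices
\[
(X,s,+)\ \text{ with }s\in G(X)|_Z,\qquad (X,-s,-)\ \text{ with }s\in G(-X)|_Z.
\]
Antipodality of $\widehat X$ says that these two sets of vectors $s$ are equal and non-empty. By Lemma~\ref{lem:opposite}, they are equal to $G|_Z$. So for each $v\in G$, both $\widehat X\circ(v,+)=(X,v|_Z,+)$ and $\widehat X\circ(-v,-)=(X,-v|_Z,-)$ lie in $\widehat G$.
\end{proof}

\section{The case of semimodular lattices}\label{sec:lattice}

We begin with an obstruction that applies to every graph. Let $Z_G(q)=(q^{d(u,v)})_{u,v\in G}$. Its determinant is a polynomial with constant term $1$.

\begin{lem}\label{lem:det}
If $\Sigma_G$ is Iwanaga--Gorenstein, then $\det Z_G(q)$ has leading coefficient $\pm1$.
\end{lem}

\begin{proof}
Grade $\Sigma_G$ by length. The graded dimension vectors of the modules $P_v$ are the rows of $Z_G(q)$. Those of the modules $I_y$ are the rows of $Z_G(q^{-1})$. Finite graded projective resolutions give $Z_G(q^{-1})=\Phi Z_G(q)$ for a matrix $\Phi$ over $\mathbb Z[q,q^{-1}]$. Replacing $q$ by $q^{-1}$, we obtain $\det\Phi(q)\det\Phi(q^{-1})=1$. So $\det Z_G(q^{-1})=\pm q^k\det Z_G(q)$ for some $k$. Now compare the lowest coefficients.
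\end{proof}

Let $L$ be a finite upper semimodular lattice with rank function $\rho$. For $x\in L$, let $\Cov(x)$ be the set of upper covers of $x$. For $A\subseteq\Cov(x)$, put $x_A=x\vee\bigvee A$, and let $x^*=x_{\Cov(x)}$. Then $r_x(A)=\rho(x_A)-\rho(x)$ is the rank function of a simple matroid $M_x$ on $\Cov(x)$.

A finite lattice is \emph{join-distributive} if every interval $[x,x^*]$ is Boolean. By Edelman's theorem \cite{Ede80}, in its dual form, these are the lattices of feasible sets of antimatroids. An antimatroid is a union-closed family of sets, containing $\emptyset$, in which every non-empty member has an element whose removal gives another member. Its rank function is cardinality.

\begin{lem}\label{lem:semimodular}
We have $d(x,y)=2\rho(x\vee y)-\rho(x)-\rho(y)$ for all $x,y\in L$, and
\[
\det Z_L(q)=\prod_{x\in L}\ \sum_{A\subseteq\Cov(x)}(-1)^{|A|}q^{2r_x(A)}.
\]
\end{lem}

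\begin{proof}
There is a path of the stated length through $x\vee y$. If $y'$ covers $y$, then $\rho(x\vee y')-\rho(x\vee y)\in\{0,1\}$ by semimodularity. So the stated expression changes by $\pm1$ as $y$ moves along an edge. It vanishes at $y=x$, and hence no path is shorter.

For the determinant we use the factorization of Lindstr\"om and Wilf \cite{Lin69,Wil68}. Put $f(x)=q^{2\rho(x)}$, and define $h$ by $f(x)=\sum_{z\geq x}h(z)$. Then $f(x\vee y)=\sum_{z\geq x,y}h(z)$. So the matrix $(f(x\vee y))$ equals $\zeta\operatorname{diag}(h)\zeta^{\mathsf T}$, where $\zeta$ is the unitriangular zeta matrix of $L$. The distance formula now gives $\det Z_L(q)=\prod_xq^{-2\rho(x)}h(x)$. Every $z>x$ lies above an element of $\Cov(x)$, so inclusion--exclusion yields $h(x)=\sum_{A\subseteq\Cov(x)}(-1)^{|A|}f(x_A)$.
\end{proof}

\begin{thm}\label{thm:semimodular}
The following are equivalent for a finite upper semimodular lattice $L$.
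\begin{enumerate}
\item $\Sigma_L$ is Iwanaga--Gorenstein.
\item Every matroid $M_x$ is free.
\item $L$ is join-distributive.
\item The Hasse graph of $L$ is the tope graph of a COM.
\end{enumerate}
In this case $\idim\Sigma_L\leq\max_x|\Cov(x)|$. Moreover, $\Sigma_L$ is Auslander--Gorenstein if and only if the Hasse graph of $L$ is the tope graph of an affine oriented matroid.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: For a matroid $M$, put $a(M)=(-1)^{\rk M}\sum_A(-1)^{|A|}$, where $A$ runs over the spanning sets. If $M$ is loopless, then $a(M)\geq1$ by Rota's sign theorem \cite{Rot64}. If $M$ is simple and $e$ is not a coloop, then $M\setminus e$ and $M/e$ are loopless. In that case $a(M)=a(M\setminus e)+a(M/e)\geq2$.

By Lemma~\ref{lem:semimodular}, the leading coefficient of $\det Z_L(q)$ is $\pm\prod_xa(M_x)$. Lemma~\ref{lem:det} therefore forces every element of every $M_x$ to be a coloop.

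$(2)\Rightarrow(3)$: Fix $x$ and put $n=|\Cov(x)|$. Since $\rho(x_A)=\rho(x)+|A|$, the map $A\mapsto x_A$ embeds a Boolean lattice into $[x,x^*]$. For a proper subset $A$, the elements $x_{A\cup\{b\}}$ with $b\notin A$ are $n-|A|$ upper covers of $x_A$. Their join is $x^*$, which has rank $\rho(x_A)+n-|A|$. As $M_{x_A}$ is free, $x_A$ has no other upper cover below or equal to $x^*$. By induction on rank, the embedding is surjective.

$(3)\Rightarrow(4)$: Realize $L$ as an antimatroid. Joins are unions, so Lemma~\ref{lem:semimodular} gives $d(x,y)=|x\mathbin\triangle y|$. Thus $L$ is a partial cube.

Let $X$ be antipodal for $L$, and put $Z=z(X)$. The non-empty family $L(X)|_Z$ is closed under unions and complements, so it is a Boolean subalgebra of $2^Z$. It also induces a connected subgraph of the hypercube, so its atoms are singletons. Hence $L(X)|_Z=2^Z$, and the condition in (C3) holds.

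$(4)\Rightarrow(1)$: This is Theorem~\ref{thm:COM}.

For the bound, note that every covector $X$ is antipodal for $L$. By the above, the least element of $L(X)$ has at least $|z(X)|$ upper covers. The cell $X$ has dimension at most $|z(X)|$, so Theorem~\ref{thm:COM} applies. The last assertion follows from $(1)\Rightarrow(4)$ and Theorems~\ref{thm:AOM} and~\ref{thm:converse}.
\end{proof}

\begin{rmk}
Reversing the order gives the corresponding theorem for lower semimodular lattices. For modular lattices, we recover the two classifications in \cite[Theorem~1.3]{CXa} as follows.

A modular lattice is join-distributive exactly when it is distributive, and it is then the lattice of order ideals of a poset $P$. Suppose that its Hasse graph comes from $(\cM,g)$, so that $E=P$. Distinct $e,f\in P$ are comparable exactly when some sign pattern on $\{e,f\}$ is missing from the graph. This happens exactly when $e$ and $f$ are parallel in $M/g$. So comparability is transitive, $P$ is a disjoint union of chains, and $L$ is a product of chains. Conversely, a product of chains is the graph of regions of a grid.
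\end{rmk}

\begin{eg}\label{eg:13}
Let $L$ consist of all subsets of $\{1,2,3,4\}$ except $\{4\}$, $\{2,4\}$ and $\{3,4\}$. This is an antimatroid, so $\Sigma_L$ is Iwanaga--Gorenstein.

The module $I_v$ is non-projective only for $v=\{1,2,3\}$, $\{1,3\}$ and $\{1,2\}$. Each of these vertices has all four of its hypercube neighbours in $L$. So $S(y,v)$ could be a maximal face of $\Delta_y$ only for $y=-v$, which is not in $L$. Hence $\domdim\Sigma_L\geq1$.

On the other hand, $J_{\{1,3\}}=(x_1,x_3,x_4)$ and $J_{\{1,2\}}=(x_1,x_2,x_4)$. The first syzygy of $J_{\{1,3\}}$ in degree $\{1,4\}$ gives $\beta_1(\{1,3\},\{1,2\})=1$, while $p(\{1,2\})=2$. Thus \eqref{eq:AG} fails, and $\Sigma_L$ is not Auslander--Gorenstein.
\end{eg}

\end{document}
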